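\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Htil}{\widetilde H^s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\title[H\"older stability in the inverse fractional obstacle problem]{H\"older Stability in the Inverse Obstacle Problem for Fractional Schr\"odinger Operators}
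\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fractional Calder\'on problem is exponentially unstable. We prove that it becomes H\"older stable when the state is constrained by an obstacle. On an arbitrary bounded open set in $\R^n$, $n\ge2$, and for every $0<s<1$, the nonlinear exterior Dirichlet-to-Neumann map determines three unknowns at once with a H\"older modulus: the potential on compact subsets, the obstacle, and a compactly supported perturbation of the jump kernel, which may be large, anisotropic and of leading order. The a priori bounds involve finitely many derivatives. The measurements use a bounded finite-dimensional family of inputs and finitely many output functionals, in arbitrary and possibly disjoint exterior windows. The proof uses states that touch the obstacle near two prescribed points. One contact acts as an interior point source and the other as an interior detector, so that the exterior data measure the Green function inside the domain.
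\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Calder\'on problem has very good uniqueness properties and very poor stability properties. Let $\Omega\subset\R^n$ be bounded and open, put $\Omega_e=\R^n\setminus\overline\Omega$, and let
\[
 \fl u(x)=c_{n,s}\operatorname{p.v.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad 0<s<1.
\]
The potential in $\fl+q$ is determined by measurements on arbitrary open subsets of $\Omega_e$ \cite{GSU}, and even by one measurement \cite{GRSU}. The dependence on the data is logarithmic \cite{RS-stab,Ru}. R\"uland and Salo \cite{RS-inst} showed that this cannot be improved under a priori bounds in any $C^m$, as Mandache \cite{Ma} had shown for the classical Calder\'on problem; see also \cite{KRS}. Lipschitz estimates are available when the unknown lies in a finite-dimensional space \cite{RSi}. The aim of this paper is to show that an obstacle removes the exponential instability on the full infinite-dimensional class.

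We consider the operators
\[
 Lu(x)=c_{n,s}\operatorname{p.v.}\int_{\R^n}a(x,y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy+q(x)u(x),
\]
understood through their bilinear forms. For an exterior datum $f$ and an obstacle $\psi$, the obstacle state $u_f$ solves
\[
 \min\{Lu_f,\,u_f-\psi\}=0\quad\text{in }\Omega,\qquad u_f=f\quad\text{in }\R^n\setminus\Omega .
\]
Given nonempty open sets $W_1,W_2\subset\Omega_e$, the nonlinear Dirichlet-to-Neumann (DN) map is
\[
 \Lambda f=\fl u_f|_{W_2},\qquad f\in C_c^\infty(W_1).
\]
This inverse problem was introduced by Uhlmann and Zimmermann \cite{UZ} for $a=1$ and a known obstacle. They proved that the responses to the multiples of one nonnegative input determine $q\ge0$, if $s\ge1/4$ or $q$ is continuous. Their argument recovers each state from its exterior data by unique continuation, which is an exponentially unstable step.

Our main result is Theorem~\ref{thm:main}. Fix any compact set $K\subset\Omega$. Consider triples $(a,q,\psi)$ in which $a$ is symmetric, uniformly positive and equal to one outside $K\times K$, the potential is nonnegative, and $\psi$ is supported in $K$. Assume a priori bounds on $(n+2)^2$ derivatives; the precise class is given in Section~\ref{sec:setup}. Then there are a finite-dimensional space $F\subset C_c^\infty(W_1)$, functions $g_1,\dots,g_J\in C_c^\infty(W_2)$ and constants $R,C,\theta>0$ such that any two such triples satisfy
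\begin{equation}\label{eq:main}
 \sup_{x\ne y}|x-y|\,|a_1-a_2|(x,y)+\|q_1-q_2\|_{L^\infty(K)}+\|\psi_1-\psi_2\|_{L^\infty(\Omega)}\le C\eps^\theta,
\end{equation}
where
\begin{equation}\label{eq:eps}
 \eps=\sup_{f\in F,\ \|f\|_{H^s}\le R}\ \max_{1\le i\le J}\ |\langle\Lambda_1f-\Lambda_2f,g_i\rangle| .
\end{equation}

Three features of this estimate should be pointed out. First, it needs no smallness, analyticity or geometric hypothesis. The set $\Omega$ may be irregular or disconnected, the windows may be small and disjoint, the potentials need not agree near $\partial\Omega$, and $\psi=0$ is allowed. To our knowledge the estimate is new already for $a=1$ and a known obstacle.

Second, the gain comes from the nonlinearity. Proposition~\ref{prop:instability} shows that on the same class the linear DN map, together with any fixed finite number of obstacle measurements, is exponentially unstable. The stable information lies in the way the response depends on the amplitudes of the inputs. In particular, accuracy $\eta$ in the coefficients is guaranteed by polynomially many scalar measurements, each with an error polynomial in $\eta$ (Corollary~\ref{cor:finite}).

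Third, the unknown $a$ is a function of $2n$ variables. In the language of optimal stopping, one recovers the jump rates, the killing rate and the payoff together.

There are few earlier results on inverse problems for obstacle problems with boundary or exterior data. Besides \cite{UZ}, C\^arstea, Lassas, Lu, Oksanen and Zhao \cite{CLLOZ} proved uniqueness of a strictly superharmonic obstacle for the Laplacian, and Zhao \cite{Zh} treated a Signorini obstacle. These are uniqueness theorems. For uniqueness of nonlocal perturbations in the linear fractional problem, see \cite{BGU,Cov}. H\"older stability in nonlinear elliptic inverse problems is known for certain nonlinear terms \cite{Ki}. The result closest in spirit to ours is that of Busch, Liimatainen, Salo and Tzou \cite{BLST}, who recover a small conformal perturbation of an analytic metric from areas of minimal surfaces, with H\"older stability, by inverting a Radon type transform.

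Our proof uses neither linearization nor free boundary regularity. The DN map departs from its linear part exactly when the unconstrained solution crosses the obstacle, and a crossing of depth $t$ gives a signal bounded below by a power of $t$. Runge approximation provides a fixed finite-dimensional space of inputs with which the first contact can be placed at any prescribed point of a compact set. Convex duality then gives the values of the solutions at that point, up to a common factor. So the solutions of two problems with nearby data nearly agree after a change of variables $\Phi$ and multiplication by a function $\kappa$. Describing points by the values of solutions is the idea of the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}.

The main step is to use two contacts. A shallow contact near $x$ produces a small reaction measure, which lifts the state near another point $y$ by a multiple of the Green function $G(x,y)$. This delays the onset of a second contact at $y$, and the delay is visible in the data. We thus measure $G$ in the interior, up to $(\Phi,\kappa)$. For hyperbolic equations, Kurylev, Lassas and Uhlmann \cite{KLU} used a nonlinearity to create interior point sources, by a different mechanism.

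It remains to remove $(\Phi,\kappa)$. Outside $K$, the singularity of the fractional kernel forces $\Phi$ to be nearly a M\"obius map. The finitely many parameters of this map are fixed by finitely many moments of the inputs, and for these moments unique continuation is H\"older stable. A last analytic continuation carries the conclusion into $K$.

Section~\ref{sec:obstacle} treats the direct problem. Section~\ref{sec:ucp} contains the continuation and approximation results and constructs the touching solutions. Sections~\ref{sec:one} and~\ref{sec:two} study contact at one and at two points. Section~\ref{sec:stability} proves the main theorem and the complementary instability result.

\section{The obstacle problem}\label{sec:obstacle}

\subsection{Functional-analytic setup}\label{sec:setup}

Throughout, $n\ge2$, $0<s<1$, $\Omega\subset\R^n$ is bounded and open, $K\subset\Omega$ is compact, and $W_1,W_2\subset\Omega_e$ are nonempty and open. We fix $M\ge1$ and integers
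\[
 N=(n+1)(n+2),\qquad m\ge(n+2)^2=N+n+2 .
\]
Note that $N$ is even and $N\ge12$. Let $\cA$ be the set of real triples $(a,q,\psi)$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item The function $a(x,y)=a(y,x)\ge M^{-1}$ is defined for $x\ne y$ and equals one outside $K\times K$. Its weak derivatives satisfy
\[
 |(\partial_x+\partial_y)^\alpha a|\le M\quad(|\alpha|\le m),\qquad |x-y|\,|\nabla a|\le M .
\]
\item $q\ge0$ and $\|q\|_{W^{m,\infty}(\R^n)}\le M$.
\item $\supp\psi\subset K$ and $\|\psi\|_{W^{m,\infty}(\R^n)}\le M$.
\end{enumerate}
Condition (A1) allows the limit of $a$ on the diagonal to depend on the direction of $x-y$. With locally uniform convergence, taken off the diagonal for $a$, the set $\cA$ is compact and metrizable. Positive constants $C,c,\theta$ may depend on the fixed data and on auxiliary fixed sets and functions, but never on the triple. We write $u\asymp v$ for $cv\le u\le Cv$. If $D$ is a ball, $tD$ is the concentric ball with $t$ times the radius.

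Let $\Htil(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and set
\[
 \cB(u,v)=\frac{c_{n,s}}2\iint a(x,y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy+\int_\Omega quv\,dx .
\]
For $a=1$ and $q=0$ this form is denoted by $\cE_s$. We have $L=\fl+Q+q$, where $Q$ is the operator defined by the double integral with $a-1$ in place of $a$. The distribution $Qu$ is supported in $K$, depends only on $u|_K$, and vanishes if $u$ is constant on $K$.

The form $\cB$ is coercive on $\Htil(\Omega)$. Let $G\rho\in\Htil(\Omega)$ be the solution of $Lz=\rho$ in $\Omega$. A \emph{supersolution} is a function $z\in\Htil(\Omega)$ with $Lz\ge0$ in $\Omega$. Testing with the negative part $z_-$ shows that supersolutions are nonnegative.

\subsection{The Green operator}

\begin{lemma}[Interior regularity]\label{lem:reg}
The operators $Q$ and $L$ are bounded from $H^k(\R^n)$ to $H^{k-2}(\R^n)$ for integers $1\le k\le m+1$, uniformly on $\cA$. If $\chi,\chi'\in C_c^\infty(\Omega)$, $\chi=1$ near $K$ and $\chi'=1$ near $\supp\chi$, then
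\[
 \|\chi G\rho\|_{H^k}\le C\big(\|\chi'\rho\|_{H^k}+\|\rho\|_{L^2(\Omega)}\big),\qquad 0\le k\le m .
\]
\end{lemma}

\begin{proof}
The commutator $[\partial_i,Q]$ has the same form as $Q$, with coefficient $(\partial_{x^i}+\partial_{y^i})a$. Hence $Q$ and $L$ map $H^{k+s}$ to $H^{k-s}$ for $0\le k\le m$, which gives the first claim. The operator $L+1$ is coercive on $H^s(\R^n)$. By difference quotients and induction it is an isomorphism $H^{k+s}\to H^{k-s}$ for $0\le k\le m$, with uniform bounds.

Since $Q$ commutes with $\chi$, the function $z=G\rho$ satisfies
\[
 (L+1)(\chi z)=\chi(\rho+z)+[\fl,\chi]z\quad\text{in }\R^n .
\]
The operator $\fl$ is the sum of a pseudodifferential operator of order $2s$ and a Fourier multiplier with compactly supported symbol. So the $H^{k-s}$ norm of the commutator term is at most $C(\|\chi''z\|_{H^{k-1+s}}+\|z\|_{L^2})$ whenever $\chi''=1$ near $\supp\chi$. Induction on $k$, with nested cutoffs and starting from the energy estimate, completes the proof.
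\end{proof}

Put $\tau=G1$, and let $\tau_0$ be this function for $a=1$, $q=0$.

\begin{lemma}[Green function]\label{lem:green}
The operator $G$ has a symmetric kernel with $0\le G(x,y)\le C|x-y|^{2s-n}$. There is $\gamma\in(0,1)$ such that, for $x,x',y$ in a fixed compact subset of $\Omega$,
\[
 G(x,y)\ge c,\qquad |G(x,y)-G(x',y)|\le C\frac{|x-x'|^\gamma}{|x-y|^{n+1}}\quad\text{if }|x-x'|\le\tfrac14|x-y| .
\]
The function $\tau_0$ is bounded, has a positive lower bound on compact subsets of $\Omega$, and $\tau\asymp\tau_0$ in $\Omega$. In particular, $|G\rho|\le C\|\rho\|_{L^\infty}\tau_0$.
\end{lemma}

\begin{proof}
We use two known facts about $\fl+Q$, valid for all measurable symmetric $a$ with $M^{-1}\le a\le M$. Its heat kernel on $\R^n$ is at most $C\min\{t^{-n/2s},t|x-y|^{-n-2s}\}$, by \cite{CK} and scaling. Moreover, by \cite{Ka,Coz}, a solution $z\in H^s\cap L^1$ of $(\fl+Q)z=h$ in a ball $B_{2r}$, $r\le1$, satisfies
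\[
 r^\gamma[z]_{C^\gamma(B_r)}\le C\big(\|z\|_{L^\infty(B_{2r})}+r^{-n}\|z\|_{L^1(\R^n)}+\|h\|_{L^\infty(B_{2r})}\big).
\]
The Dirichlet condition and $q\ge0$ decrease the heat kernel, so integration in time gives the upper bound for $G$. Apply the second fact to $z=G\rho$ and $h=-qz$, where $\|\rho\|_{L^1}=1$ and $\rho$ vanishes in $B_{3r}$. This gives the H\"older bound.

For the lower bound let $z=G\rho$ with $\rho\ge0$. Take $0\le\phi\in C_c^\infty(\Omega)$ equal to one on the compact set, and put $w=z-t\phi$ with $t>0$. Since $L\phi$ is bounded,
\[
 -Ct\|w_-\|_{L^1}\le\cB(w,w_-)\le\cB(w_+,w_-)\le-c\|w_+\|_{L^1}\|w_-\|_{L^1}.
\]
Thus either $w_-=0$ or $\|z\|_{L^1}\le Ct$. Hence $z\ge c\|z\|_{L^1}=c\int\rho\tau$ on the compact set. This shows that $\tau_0$ is locally bounded below and that $G(x,y)\ge c\tau(y)$.

Finally, $L\tau_0=1+(Q+q)\tau_0$ and $\fl\tau=1-(Q+q)\tau$ are uniformly bounded in $\Omega$ by Lemma~\ref{lem:reg}. The maximum principle gives $\tau\asymp\tau_0$.
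\end{proof}

\subsection{Dirichlet-to-Neumann map}

For $\varphi\in\Htil(\Omega)$ let $\cR\varphi$ be the unique minimizer of $\cB(z,z)$ over the closed convex set of all $z\in\Htil(\Omega)$ with $z\ge\varphi$ a.e. The following properties are standard.

\begin{lemma}[Least supersolution]\label{lem:reduite}
The function $\cR\varphi$ is the least supersolution above $\varphi$. In particular, $\cR\varphi\ge\varphi_+$, and $\varphi\le\varphi'+t\tau$ with $t\ge0$ implies $\cR\varphi\le\cR\varphi'+t\tau$. If $\varphi\le0$ outside a compact set $E\subset\Omega$, then $\cR\varphi=G\lambda$ for a nonnegative measure $\lambda$ on $E$.
\end{lemma}

\begin{proof}
Nonnegative variations show that $z=\cR\varphi$ is a supersolution. Let $z'\ge\varphi$ be another one and put $w=(z-z')_+$. Since $z-w$ is admissible, $\cB(z,w)\le0$. Hence $\cB(w,w)\le\cB(z-z',w)\le0$, and $w=0$.

For the last claim, minimize with the constraint imposed only on $E$. The minimizer is a supersolution and solves the homogeneous equation in $\Omega\setminus E$. It is nonnegative, so it satisfies the full constraint and equals $\cR\varphi$.
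\end{proof}

For $x\notin\supp v$ write
\[
 Sv(x)=-\fl v(x)=c_{n,s}\int\frac{v(y)}{|x-y|^{n+2s}}\,dy .
\]
For $f\in C_c^\infty(\Omega_e)$ put $Pf=GSf$, so that $f+Pf$ is the unconstrained solution. The obstacle state minimizes $\cB(u,u)$ under the conditions $u-f\in\Htil(\Omega)$ and $u\ge\psi$ a.e.\ in $\Omega$. Since $\psi$ is continuous, this agrees with the quasieverywhere formulation of \cite{UZ}. Explicitly,
\[
 u_f=f+Pf+\cR(\psi-Pf).
\]
For $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$ we have $\langle\Lambda f,g\rangle=\cB(u_f,g)=\cE_s(u_f,g)$. Therefore
\begin{equation}\label{eq:DN}
 \langle\Lambda f,g\rangle=\ell(f,g)-\int_\Omega\cR(\psi-Pf)\,Sg,\qquad
 \ell(f,g):=\cE_s(f,g)-\int_\Omega Pf\,Sg .
\end{equation}
Here $\ell$ is the linear DN form. The last term of the first formula vanishes if $Pf\ge\psi$.

We fix a ball $B_*$ with $\overline{3B_*}\subset W_1$, and nonzero nonnegative functions $f_+\in C_c^\infty(B_*)$ and $g_+\in C_c^\infty(W_2)$. Then $Sf_+\asymp Sg_+\asymp1$ in $\Omega$, and so $Pf_+\asymp Pg_+\asymp\tau_0$. We set
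\begin{equation}\label{eq:defect}
 \cD(\varphi)=\int_\Omega\cR\varphi\,Sg_+\ \ge\ c\|\varphi_+\|_{L^1(\Omega)} .
\end{equation}
If $\cR\varphi=G\lambda$ as in Lemma~\ref{lem:reduite}, then $\cD(\varphi)=\int Pg_+\,d\lambda$. The norm $\|f\|$ of an input is always its $H^s$ norm.

\section{Unique continuation and approximation}\label{sec:ucp}

\subsection{Unique continuation theorems}

\begin{theorem}[UCP, {\cite[Theorem 1.2]{GSU}}]\label{thm:ucp}
If $v\in H^r(\R^n)$ for some $r\in\R$ and $v=\fl v=0$ in a nonempty open set, then $v=0$.
\end{theorem}

The next lemma is classical. It follows from the two-constants theorem, applied in one variable at a time and then along a chain of balls; see also \cite{Ve}.

\begin{lemma}[Analytic continuation]\label{lem:analytic}
Let $O\subset\R^d$ be open and connected, $D\subset O$ a ball and $E\subset O$ compact. Let $V$ be holomorphic in a fixed complex neighborhood of $O$, with fixed bounds on its compact subsets. If $|V|\le\delta\le1$ on $D$, then $|V|\le C\delta^\theta$ on a fixed complex neighborhood of $E$.
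\end{lemma}

Theorem~\ref{thm:ucp} is only logarithmically stable. It is, however, H\"older stable for each moment of an isolated part of $v$. The proof uses a form of the extension of \cite{CS}.

\begin{lemma}[Moments of an isolated part]\label{lem:moments}
Let $D\Subset\Omega$ be a ball and $p$ a polynomial. Suppose that $\|v\|_{L^1(\R^n)}+\|v\|_{C^3(D)}\le C$, that $v=0$ in $2B_*\setminus B_*$, and that $|v|+|\fl v|\le\delta\le1$ in $D$. Then
\[
 \Big|\int_{B_*}vp\,dx\Big|\le C\delta^\theta .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(D)$ equal to one near the closure of $D'=\frac12D$. By interpolation $\|\chi v\|_{C^2}\le C\delta^{1/3}$. Hence the function
\[
 V(x,t)=\int\frac{(1-\chi(y))v(y)}{(|x-y|^2+t^2)^{(n+2s)/2}}\,dy
\]
satisfies $|V(\cdot,0)|\le C\delta^{1/3}$ in $D'$. It extends holomorphically, with uniform local bounds, to a complex neighborhood of the connected open set
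\[
 O=\{t\ne0\}\cup\big((D'\cup(2B_*\setminus\overline{B_*}))\times\{0\}\big)\subset\R^{n+1}.
\]
It is even in $t$ and solves $\operatorname{div}(|t|^{1+2s}\nabla V)=0$. Consequently, near $D'\times\{0\}$,
\[
 V(x,t)=\sum_{j\ge0}c_jt^{2j}\Delta_x^jV(x,0),\qquad c_j=\prod_{i=1}^j\frac{-1}{2i(2i+2s)},\qquad |c_j|\le\frac1{(2j)!}.
\]
Lemma~\ref{lem:analytic} in $\R^n$ and Cauchy's estimates give $|\Delta_x^jV(\cdot,0)|\le C^{j+1}(2j)!\,\delta^\theta$ in $\frac12D'$. Thus $|V|\le C\delta^\theta$ in a fixed ball of $\R^{n+1}$. Let $\Sigma\subset O$ be the sphere in $\R^{n+1}$ with equator $\partial(\frac32B_*)$. By Lemma~\ref{lem:analytic} again, $|V|+|\nabla V|\le C\delta^\theta$ on $\Sigma$, with a smaller $\theta$.

The polynomial $\widetilde p=\sum_jc_jt^{2j}\Delta^jp$ solves the same equation. The kernel defining $V$ has a nonzero constant weighted flux through spheres centered at $(y,0)$. Green's formula therefore gives
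\[
 \int_\Sigma|t|^{1+2s}(V\partial_\nu\widetilde p-\widetilde p\,\partial_\nu V)\,dS=c\int_{B_*}vp\,dx
\]
with $c=c(n,s)>0$.
\end{proof}

\subsection{Runge approximation}

Fix open sets
\[
 K\subset\omega\Subset\omega_1\Subset\omega_2\Subset\Omega
\]
and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{\omega_2}$. The set $\omega$ is arbitrary for now and will be chosen in the proof of Theorem~\ref{thm:main}. Let $Y$ be the space of functions on $\Omega$ with finite norm
\[
 \|u\|_Y=\|u/\tau_0\|_{L^\infty(\Omega)}+\|\zeta u\|_{C^N}.
\]
The next lemma is a variant of the approximation theorems of \cite{DSV,GSU}. The weight $\tau_0$ lets us control signs up to an irregular boundary.

\begin{lemma}[Weighted Runge approximation]\label{lem:runge}
For $\rho\in H^{m-1}(\R^n)$ we have $\|G\rho\|_Y\le C\|\rho\|_{H^{m-1}}$, and $G\rho\in Y$ depends continuously on the triple. For every nonempty open $W\subset\Omega_e$, the closure of $P(C_c^\infty(W))$ in $Y$ contains $\R\tau+C_c^N(\Omega)$.
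\end{lemma}

\begin{proof}
The bound follows from Lemmas~\ref{lem:reg} and~\ref{lem:green}, because $m-1>N+n/2$. For a second triple,
\[
 G'\rho-G\rho=G'\big((Q-Q')(\zeta G\rho)+(q-q')G\rho\big).
\]
As it converges to the first, $(Q-Q')(\zeta G\rho)$ stays bounded in $H^{m-3}$ and tends to zero in $H^{-s}$ by dominated convergence. So it tends to zero uniformly, and $|G'\rho-G\rho|\le o(1)\tau_0$. Interpolation with the interior $H^{m-1}$ bound gives convergence in $Y$.

Let $\Theta\in Y'$ annihilate $P(C_c^\infty(W))$. The functional $v:\rho\mapsto\Theta(G\rho)$ belongs to $H^{1-m}(\R^n)$ and vanishes in $\Omega_e$. Since $Pf=-G\fl f$, we also have $\fl v=0$ in $W$. By Theorem~\ref{thm:ucp}, $v=0$. Taking $\rho=1$ near $\overline\Omega$, or $\rho=L\phi$ with $\phi\in C_c^\infty(\Omega)$, gives $\Theta(\tau)=\Theta(\phi)=0$. The Hahn--Banach theorem and mollification finish the proof.
\end{proof}

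We use this lemma in a uniform form. Suppose that a triple and a target in $\R\tau+C_c^N(\Omega)\subset Y$ depend continuously on a parameter in a compact space. An input which achieves a given accuracy at one parameter also works at nearby parameters. So for each accuracy a finite set of inputs suffices for all parameters.

\begin{proposition}[Touching solutions]\label{prop:touch}
Let $\eta_0>0$ be small. There is a finite-dimensional space $F_0\subset C_c^\infty(W_1)$ such that the following holds for every triple in $\cA$.
\begin{enumerate}[(i)]
\item There is a linear map $h\mapsto f_h\in F_0$ on polynomials of degree at most $N$ with $\|f_h\|\le C|h|$ and $\|\zeta(Pf_h-h)\|_{C^N}\le\eta_0|h|$. Here $|h|$ is the Euclidean norm of the coefficients.
\item Let $x,y\in\overline{\omega_1}$ and $p(\xi)=|\xi-x|^{2i}|\xi-y|^{2j}$, with integers $i\ge1$, $j\ge0$ and $2i+2j\le N$. Then there is $f\in F_0$ with $\|f\|\le C$ and
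\[
 Pf-\psi\asymp\tau_0\,p\quad\text{in }\Omega .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\zeta'\in C_c^\infty(\Omega)$ equal to one on $\supp\zeta$. Approximating $\zeta'$ times each monomial, we obtain $f_h$ with $Pf_h=\zeta'h+e_h$ and $\|e_h\|_Y\le\eta_0|h|$. This proves (i).

For (ii), let $u$ be a $C^N$ function on a ball containing $\overline\Omega$. Expand $u$ at $x$ to order $2i-1$, with integral remainder $\sum_{|\alpha|=2i}(\xi-x)^\alpha u_\alpha(\xi)$. Replace each $u_\alpha$ by its Taylor polynomial of order $2j-1$ at $y$, which is zero if $j=0$. This defines a uniformly bounded projection $\Pi$ onto the polynomials of degree less than $2i+2j$, and
\[
 |u-\Pi u|\le C\|u\|_{C^N}\,p .
\]
For small $\eta_0$ the map $h\mapsto\Pi(h+\zeta e_h)$ is invertible on these polynomials. Given $e\in Y$, choose $h$ with $\Pi(h+\zeta e_h)=\Pi(\zeta e)$, so that $|h|\le C\|e\|_Y$. Then
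\begin{equation}\label{eq:correct}
 |e-Pf_h|\le C\|e\|_Y\,\tau_0\,p\quad\text{in }\Omega .
\end{equation}
Indeed, where $\zeta=1$ this follows from the remainder estimate and $\tau_0\ge c$. Elsewhere it follows from $p\ge c$.

Now consider the target $v=\psi+\tau(1-\zeta+\zeta p)\in\tau+C_c^N(\Omega)$. It satisfies $v-\psi\asymp\tau_0p$ and depends continuously on the triple and on $x,y$. Choose $f'$ from a fixed finite set such that $e=Pf'-v$ is small in $Y$. By \eqref{eq:correct}, $f=f'-f_h$ has the required property. Let $F_0$ be the span of the finitely many inputs used.
\end{proof}

Since $(a,q,0)\in\cA$, part (ii) also holds with $\psi$ replaced by zero. We fix $\eta_0$ small and enlarge $F_0$ so that it contains $f_+$ and $\xi^1f_+,\dots,\xi^nf_+$, where $\xi^i$ are the coordinate functions.

\section{Contact at one point}\label{sec:one}

From now on we compare two triples in $\cA$, and we mark the associated objects with the indices $1$ and $2$. The inputs from $F_0$ used below have norms bounded in terms of the constants of Proposition~\ref{prop:touch}. Let $R_0$ be such a bound. We first make the two problems qualitatively close.

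\begin{lemma}[Choice of the measurements]\label{lem:reduce}
For every $\varsigma>0$ there are a finite-dimensional space $F$ with $F_0\subset F\subset C_c^\infty(W_1)$, functions $g_1,\dots,g_J\in C_c^\infty(W_2)$ and $R,\eps_0>0$ with the following property. If the right-hand side of \eqref{eq:eps} is at most $\eps\le\eps_0$, then for all $f\in F_0$ with $\|f\|\le R_0$:
\begin{enumerate}[(i)]
\item $|\cD_1(\psi_1-P_1f)-\cD_2(\psi_2-P_2f)|\le3\eps$.
\item If $P_1f\ge\psi_1$ in $\Omega$, then $P_2f\ge\psi_2-C\eps^{1/(n+1)}$ in $\omega_2$. The same holds with the indices exchanged.
\item $\|P_1f-P_2f\|_Y+\|P_1g_+-P_2g_+\|_Y+\|\psi_1-\psi_2\|_Y\le\varsigma$.
\end{enumerate}
The constant in (ii) does not depend on $\varsigma$.
\end{lemma}

\begin{proof}
Let $f$ range over a bounded subset of $F$. For a large $t$, independent of the triple, both $P(tf_+)$ and $P(tf_++f)$ lie above $\psi$. If $R$ is large, \eqref{eq:DN} therefore gives
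\begin{equation}\label{eq:linear}
 |\ell_1(f,g_i)-\ell_2(f,g_i)|\le2\eps .
\end{equation}
Taking $g_1=g_+$ proves (i). In (ii), the first term in (i) vanishes, so $\|(\psi_2-P_2f)_+\|_{L^1}\le C\eps$ by \eqref{eq:defect}. The claim follows because $\psi_2-P_2f$ is uniformly Lipschitz near $\overline{\omega_2}$.

For (iii) we use the identity
\[
 \ell_1(f,g)-\ell_2(f,g)=(\cB_1-\cB_2)(P_2f,P_1g).
\]
The form $\cB_1-\cB_2$ is continuous on $Y\times Y$. If $\ell_1=\ell_2$, Lemma~\ref{lem:runge} shows that this form vanishes on $C_c^\infty(\Omega)\times C_c^\infty(\Omega)$, and hence $G_1=G_2$.

Fix $\varsigma'>0$. The pairs of triples for which the sum of the first two terms in (iii) is at least $\varsigma'$, for some $f\in F_0$ with $\|f\|\le R_0$, form a compact set. For each such pair some value $\ell_1(f,g)-\ell_2(f,g)$ is nonzero, and this value is continuous in the pair. So there are finitely many $(f,g)$ for which the largest of these differences, in absolute value, has a positive lower bound on the compact set. Include them among the measurements. By \eqref{eq:linear}, the sum of the first two terms in (iii) is less than $\varsigma'$ once $\eps_0$ is small.

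Finally, let $x\in K$ and choose $f$ with $P_1f-\psi_1\asymp\tau_0|\xi-x|^2$. By (ii), $\psi_2(x)-\psi_1(x)\le C(\varsigma'+\eps^{1/(n+1)})$. The reverse inequality follows by symmetry. Interpolation with (A3) gives (iii) if $\varsigma'$ and $\eps_0$ are small.
\end{proof}

In what follows $\varsigma$ is a small constant, subject to finitely many conditions. The measurements are those of Lemma~\ref{lem:reduce}, and $\eps>0$ is a small upper bound for the right-hand side of \eqref{eq:eps}. We write $\delta$ for a quantity of the form $C\eps^\theta$, which may change from line to line, and
\[
 u\approx v\quad\text{means}\quad|u-v|\le\delta .
\]
By interpolation, if $u\approx0$ on a ball and $u$ is bounded in $C^k$ there, then all its derivatives of order less than $k$ are $\approx0$. We use this, and its Sobolev version, without further comment.

We now define a change of variables. Let $h^0=1$ and $h^i=\xi^i$. With the inputs $f_{h^i}$ of Proposition~\ref{prop:touch}(i) for the first triple, set
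\[
 H_j^i=h^i+\zeta(P_jf_{h^i}-h^i),\qquad\Xi_j=(H_j^1,\dots,H_j^n)/H_j^0,\qquad j=1,2 .
\]
For small $\eta_0$ and $\varsigma$, the maps $\Xi_j$ are diffeomorphisms of $\R^n$ close to the identity in $C^N$. Put
\[
 \Phi=\Xi_2^{-1}\circ\Xi_1,\qquad\kappa_1=(H_2^0\circ\Phi)/H_1^0 .
\]
Then $\Phi-\id$ and $\kappa_1-1$ are bounded in $C^N(\R^n)$ and are $O(\varsigma)$ in $C^{N-1}(\R^n)$.

\begin{proposition}[Values of solutions]\label{prop:one}
For $f\in F_0$ with $\|f\|\le R_0$,
\[
 (P_2f)\circ\Phi\approx\kappa_1P_1f\quad\text{and}\quad\psi_2\circ\Phi\approx\kappa_1\psi_1\qquad\text{in }\omega_1 .
\]
\end{proposition}

\begin{proof}
Fix $x\in\omega_1$ and $f_x\in F_0$ with $P_1f_x-\psi_1\asymp\tau_0|\xi-x|^2$. For $b\in F_0$ define
\[
 U_j(\xi)b=\frac{P_jb(\xi)}{P_jf_+(\xi)},\qquad I_j(b)=\inf_\Omega\frac{P_j(f_x+b)-\psi_j}{P_jf_+}.
\]
By Lemma~\ref{lem:reduce}(iii), the last quotient differs by $O(\varsigma+\|b\|)$ from a function comparable to $|\xi-x|^2$. For small $\varsigma$ and $\|b\|$, both infima are thus attained in a small ball about $x$ contained in $\omega_2$.

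The input $f=f_x+b-I_j(b)f_+$ satisfies $P_jf\ge\psi_j$. Lemma~\ref{lem:reduce}(ii), used for both values of $j$, gives
\[
 |I_1(b)-I_2(b)|\le\delta_0:=C\eps^{1/(n+1)}.
\]
Let $x'$ be a point where $I_2(0)$ is attained. Since $I_1(0)=0$ and $U_1$ is Lipschitz near $x$,
\[
 I_1(b)\ge U_1(x)b-C\|b\|^2,\qquad I_2(b)\le\delta_0+U_2(x')b .
\]
Hence $(U_1(x)-U_2(x'))b\le2\delta_0+C\|b\|^2$. Taking $\|b\|=\delta_0^{1/2}$ shows that $U_1(x)\approx U_2(x')$ as functionals on $F_0$. With $k=P_2f_+(x')/P_1f_+(x)\asymp1$, this means that $P_2f(x')\approx kP_1f(x)$ for bounded $f\in F_0$. Moreover,
\[
 \psi_2(x')\approx P_2f_x(x')\approx kP_1f_x(x)=k\psi_1(x).
\]
The choice $f=f_{h^i}$ gives $\Xi_2(x')\approx\Xi_1(x)$. So $x'\approx\Phi(x)$ and $k\approx\kappa_1(x)$, and the proposition follows.
\end{proof}

\section{Contact at two points}\label{sec:two}

We next show that the same change of variables relates the two Green functions.

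\begin{proposition}[Measurement of the Green function]\label{prop:two}
There is a number $c_*=1+O(\varsigma)$, depending on the two triples, with the following property. Put $\kappa=\kappa_1/c_*$ and
\[
 Tu=(\kappa u)\circ\Phi^{-1},\qquad T'\mu=\Big(\frac{\mu}{\kappa\det D\Phi}\Big)\circ\Phi^{-1},
\]
so that $\int Tu\,T'\mu=\int u\mu$. Then for every bounded $\mu$ vanishing outside $\omega$,
\begin{equation}\label{eq:green}
 |G_2T'\mu-TG_1\mu|\le\delta\|\mu\|_{L^\infty}\quad\text{in }\Phi(\omega).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $\delta\ge\eps$ is a fixed bound for the errors in Proposition~\ref{prop:one}. Put
\[
 t=\delta^{1/N},\qquad\eta=t^{\gamma/4}.
\]
Fix $x,y\in\omega$ with $r=|x-y|\ge t^\nu$, where $\nu>0$ is a small constant. We write $A\lesssim B$, or $A=O_*(B)$, if $|A|\le Cr^{-C}B$ with $C$ independent of $\nu$. We take $\nu$ so small that the factors $r^{-C}$ do not affect any of the finitely many strict comparisons between powers of $t$ made below. Set $x_1=x$, $y_1=y$, $x_2=\Phi(x)$, $y_2=\Phi(y)$, and
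\[
 k_1=\frac{G_1(x_1,y_1)}{P_1g_+(x_1)},\qquad k_2=\frac{G_2(x_2,y_2)}{\kappa_1(y)\,P_2g_+(x_2)} .
\]
Both numbers lie in $[0,Cr^{-n}]$. Our aim is to prove that $|k_1-k_2|\le2\eta$.

\emph{Step 1: the inputs.} By Proposition~\ref{prop:touch} there are bounded $f,e_x,e_y\in F_0$ with
\[
 P_1f-\psi_1\asymp\tau_0|\xi-x|^2|\xi-y|^2,\quad P_1e_x\asymp\tau_0|\xi-x|^N,\quad P_1e_y\asymp\tau_0|\xi-y|^N .
\]
For $0\le\alpha\le Cr^{-n-N}t$ let $f^\alpha=f-te_y-\alpha e_x$. The term $-te_y$ creates a contact near $x$. The term $-\alpha e_x$ lowers the solution near $y$ and has almost no effect near $x$. Put
\[
 \varphi_1^\alpha=\psi_1-P_1f^\alpha,\qquad\varphi_2^\alpha=\psi_2-P_2f^\alpha-C_1\delta\tau_2 .
\]
By Proposition~\ref{prop:one} we can choose $C_1$ so that
\begin{equation}\label{eq:sandwich}
 \kappa_1\varphi_1^\alpha-C\delta\le\varphi_2^\alpha\circ\Phi\le\kappa_1\varphi_1^\alpha\quad\text{in }\omega_1 .
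\end{equation}
Outside $\Phi(\omega_1)$ we have $|\xi-x|,|\xi-y|\ge c$. There Lemma~\ref{lem:reduce}(iii) gives
\[
 \varphi_2^\alpha\le\tau_0\big(-c+C(t+\alpha+\varsigma)\big)\le0 .
\]
Lemmas~\ref{lem:reduce}(i) and~\ref{lem:reduite} give
\begin{equation}\label{eq:samedefect}
 |\cD_1(\varphi_1^\alpha)-\cD_2(\varphi_2^\alpha)|\le C\delta .
\end{equation}
By construction,
\[
 \varphi_1^0\le C\tau_0|\xi-y|^2\big(t-c|\xi-x|^2\big),\qquad
 \varphi_1^\alpha\le C\tau_0\big(t+\alpha-c|\xi-x|^2|\xi-y|^2\big).
\]
Together with \eqref{eq:sandwich}, this yields a radius $\sqrt t\le\varrho\lesssim\sqrt t$, much smaller than $r$, such that for $j=1,2$
\begin{equation}\label{eq:supports}
 \{\varphi_j^0>0\}\subset B_\varrho(x_j),\qquad\{\varphi_j^\alpha>0\}\subset B_\varrho(x_j)\cup B_\varrho(y_j).
\end{equation}

\emph{Step 2: the first contact is a point source.} Let $d=\cD_1(\varphi_1^0)$. We have $\varphi_1^0\le Ct\tau_1$ in $\Omega$, and $\varphi_1^0\ge ctr^N$ on the ball of radius $c(tr^N)^{1/2}$ about $x$. By Lemma~\ref{lem:reduite} and \eqref{eq:defect},
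\begin{equation}\label{eq:d}
 t^{1+n/2}\lesssim d\le Ct,\qquad\text{and hence}\qquad\delta=t^N\lesssim d\,t^{N/2}.
\end{equation}
By \eqref{eq:supports}, $z_j=\cR_j\varphi_j^0$ equals $G_j\lambda_j$ for a nonnegative measure $\lambda_j$ on $\overline{B_\varrho(x_j)}$. By \eqref{eq:samedefect}, the measure $P_jg_+\,d\lambda_j$ has mass $d+O(\delta)$. Integrate $G_j(\xi,\cdot)/P_jg_+$ against this measure and use the H\"older bound of Lemma~\ref{lem:green}. With $\vartheta_1=1$ and $\vartheta_2=\kappa_1(y)$, we get
\begin{equation}\label{eq:lift}
 z_j=\vartheta_j\,d\,\big(k_j+O_*(t^{\gamma/2})\big)\quad\text{in }B_\varrho(y_j).
\end{equation}

\emph{Step 3: the second contact is a detector.} Suppose that $|k_1-k_2|>2\eta$. Let $\beta=(k_1+k_2)/2$, and name the indices $i,j$ so that $k_j+\eta<\beta<k_i-\eta$. Choose
\[
 \alpha=d\beta/P_1e_x(y).
\]
This value is in the allowed range, and $\alpha\lesssim d$. We show that problem $i$ hardly reacts to the change from $f^0$ to $f^\alpha$, while problem $j$ does.

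In $B_{C\varrho}(y)$ we have $\varphi_1^0\le0$, and so $\varphi_1^\alpha\le\alpha P_1e_x=d(\beta+O_*(\sqrt t))$. By \eqref{eq:sandwich} and \eqref{eq:lift}, it follows that $\varphi_i^\alpha\le z_i$ in $B_\varrho(y_i)$. In $B_\varrho(x_i)$ we have $\varphi_i^\alpha\le\varphi_i^0+C(\alpha\varrho^N+\delta)$. By \eqref{eq:supports}, the supersolution $z_i+C(\alpha\varrho^N+\delta)\tau_i$ thus lies above $\varphi_i^\alpha$ in all of $\Omega$. Using \eqref{eq:d}, we obtain
\begin{equation}\label{eq:upper}
 \cD_i(\varphi_i^\alpha)\le d+O_*(d\,t^{N/2}).
\end{equation}

On the other hand, $\varphi_j^\alpha(y_j)\ge\vartheta_jd\beta-C\delta$, and $\varphi_j^\alpha$ is uniformly Lipschitz near $y_j$. By \eqref{eq:lift},
\[
 \cR_j\varphi_j^\alpha\ge\varphi_j^\alpha\ge z_j+c\eta d\quad\text{in }B_{c\eta d}(y_j).
\]
Moreover, $\varphi_j^0\le\varphi_j^\alpha+C\delta$ on the set $\{\varphi_j^0>0\}$, by \eqref{eq:sandwich} and $P_1e_x\ge0$. So $\cR_j\varphi_j^\alpha+C\delta\tau_j$ is a supersolution above $\varphi_j^0$, and $\cR_j\varphi_j^\alpha\ge z_j-C\delta$ in $\Omega$. Integration against $Sg_+$ gives
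\begin{equation}\label{eq:lower}
 \cD_j(\varphi_j^\alpha)\ge d+c(\eta d)^{n+1}-C\delta .
\end{equation}

Combining \eqref{eq:samedefect}, \eqref{eq:upper} and \eqref{eq:lower}, we find $\eta^{n+1}d^{\,n}\lesssim t^{N/2}$. By \eqref{eq:d} and $N=(n+1)(n+2)$, this implies $t^{\gamma(n+1)/4}\lesssim t^{(n+2)/2}$. This is false for small $t$. Hence $|k_1-k_2|\le2\eta$.

\emph{Step 4: conclusion.} Put $\kappa_2=(P_2g_+)\circ\Phi/P_1g_+$. On $\omega$ this function is uniformly Lipschitz and equals $1+O(\varsigma)$. We have shown that
\[
 G_2(\Phi(x),\Phi(y))\approx\kappa_2(x)\kappa_1(y)G_1(x,y)\qquad\text{for }x,y\in\omega,\ |x-y|\ge t^\nu .
\]
Exchange $x$ and $y$, and use the symmetry of both kernels and $G_1\ge c$. It follows that $\kappa_2/\kappa_1\approx c_*^{-2}$ on $\omega$, where $c_*^{-2}$ is the value of this quotient at one point. Thus
\[
 G_2(\Phi(x),\Phi(y))\approx\kappa(x)\kappa(y)G_1(x,y)
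\]
for the same $x,y$. Multiply by $\mu(y)/\kappa(y)$ and integrate. By Lemma~\ref{lem:green}, the region $|x-y|<t^\nu$ contributes at most $Ct^{2s\nu}\|\mu\|_{L^\infty}$. This proves \eqref{eq:green}.
\end{proof}

\section{A H\"older stability theorem}\label{sec:stability}

It remains to show that $T$ is H\"older close to the identity. We begin in the region where the kernel is known.

\begin{proposition}[Rigidity outside $K$]\label{prop:rigid}
Let $E\subset\omega\setminus K$ be compact and nonempty. If $\varsigma$ is small enough, then $c_*\approx1$, and
\[
 \Phi\approx\id,\qquad\kappa\approx1,\qquad q_1\approx q_2\qquad\text{on }E .
\]
\end{proposition}

\begin{proof}
It suffices to treat a ball $D$ with $\overline{6D}\subset\omega\setminus K$. On functions supported in $6D$ we have $L_j=\fl+q_j$.

\emph{Step 1: comparison of the forms.} We claim that for $\phi,\phi'\in C_c^\infty(4D)$,
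\begin{equation}\label{eq:forms}
 |\cB_2(T\phi,T\phi')-\cB_1(\phi,\phi')|\le C\|\phi\|_{L^1}\|\phi'\|_{L^1}+\delta\|\phi\|_{C^2}\|\phi'\|_{C^2}.
\end{equation}
Put $\mu=1_\omega L_1\phi$ and $\mu'=1_{\Phi(\omega)}L_2T\phi'$. These functions are bounded by $C\|\phi\|_{C^2}$ and $C\|\phi'\|_{C^2}$. We have $G_1\mu=\phi+e$ and $G_2\mu'=T\phi'+e'$, where
\[
 e=G_1(1_{\Omega\setminus\omega}S\phi),\qquad e'=G_2(1_{\Omega\setminus\Phi(\omega)}ST\phi').
\]
By Lemmas~\ref{lem:reg} and~\ref{lem:green}, $\|e\|_{L^\infty}+\|e\|_{C^2(6D)}\le C\|\phi\|_{L^1}$, and likewise for $e'$. Therefore
\[
 \int\mu'\,TG_1\mu=\cB_2(T\phi,T\phi')+\int T\phi'\,(\fl+q_2)(1_{\Phi(\omega)}Te),
\]
and the last term is $O(\|\phi\|_{L^1}\|\phi'\|_{L^1})$. In the same way,
\[
 \int\mu'\,G_2T'\mu=\int\mu\,T^{-1}G_2\mu'=\cB_1(\phi,\phi')+O(\|\phi\|_{L^1}\|\phi'\|_{L^1}).
\]
Now \eqref{eq:forms} follows from \eqref{eq:green}.

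\emph{Step 2: $\Phi$ is nearly a M\"obius map.} Put $\sigma=(\kappa\det D\Phi)^{2/(n+2s)}$. Let $x,y\in3D$ and $r=|x-y|$. Apply \eqref{eq:forms} to nonnegative bumps of integral one and radius $cr^{n+3}$, centered at $x$ and $y$. Their supports are disjoint, so both forms are given by integration against their kernels. On these supports the kernels vary by $O(1)$. There is therefore $r_0=C\eps^\theta$ such that
\[
 \bigg|\Big(\frac{\sigma(x)\sigma(y)}{|\Phi(x)-\Phi(y)|^2}\Big)^{(n+2s)/2}-r^{-n-2s}\bigg|\le C\qquad\text{if }r\ge r_0 .
\]
Since $n\ge2$, the function
\[
 \Gamma(x,y)=\frac{|\Phi(x)-\Phi(y)|^2}{\sigma(x)\sigma(y)}-|x-y|^2
\]
satisfies $|\Gamma|\le Cr^{4+2s}$ for $r\ge r_0$. It is also bounded in $C^5$. For $x\in2D$, consider its Taylor polynomial of order four at $(x,x)$. This polynomial is $O(r_0^{4+2s}+r_0^5)$ at all points $(x+r_0\xi,x+r_0\xi')$ with $|\xi|,|\xi'|\le1\le|\xi-\xi'|$. By equivalence of norms on polynomials, all derivatives of $\Gamma$ of order at most four are $\approx0$ at $(x,x)$.

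We use the light cone model of M\"obius geometry. Equip $\R\times\R^n\times\R$ with the Lorentz form $[(u,v,w),(u',v',w')]=v\cdot v'-uw'-u'w$, and put
\[
 \iota(x)=(1,x,\tfrac12|x|^2),\qquad Z=(\iota\circ\Phi)/\sigma .
\]
Then $[\iota(x),\iota(y)]=-\frac12|x-y|^2$ and $[Z(x),Z(y)]=[\iota(x),\iota(y)]-\frac12\Gamma(x,y)$. Hence
\begin{equation}\label{eq:gram}
 [\partial^\alpha Z,\partial^\beta Z]\approx[\partial^\alpha\iota,\partial^\beta\iota]\quad\text{in }2D,\qquad|\alpha|,|\beta|\le2 .
\end{equation}
At each point, $\iota,\partial_1\iota,\dots,\partial_n\iota,\Delta\iota$ is a basis. The corresponding vectors for $Z$ differ from these by $O(\varsigma)$, so they form a basis too. The trace-free Hessian of $\iota$ vanishes. By \eqref{eq:gram}, it follows that $\partial_i\partial_jZ\approx\frac1n\delta_{ij}\Delta Z$, and by interpolation this relation may be differentiated. For $i\ne j$ we obtain
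\[
 \tfrac1n\partial_j\Delta Z\approx\partial_j\partial_i^2Z=\partial_i(\partial_i\partial_jZ)\approx0 .
\]
So all third derivatives of $Z$ are $\approx0$. Let $A$ be the matrix which maps the first basis to the second at the center of $D$. Taylor's formula gives $Z\approx A\iota$ in $2D$.

We have $A=I+O(\varsigma)$, and by \eqref{eq:gram} the matrix $A$ preserves the Lorentz form up to an error $\delta$. The equations defining the Lorentz group have full rank at $I$. After changing $A$ by at most $\delta$, we may thus assume that it belongs to this group. Then $A\iota=(\iota\circ\Psi)/\sigma_0$, where $\Psi$ is a M\"obius map with conformal factor $\sigma_0$. For small $\varsigma$ and $\eps$, the map $\Psi$ is smooth and close to the identity on a fixed large ball containing $\overline\Omega\cup\overline{3B_*}$. We conclude that
\[
 \Phi\approx\Psi,\qquad\kappa\approx\kappa_0:=\sigma_0^{(2s-n)/2}\qquad\text{in }2D,
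\]
together with their derivatives of order at most two.

\emph{Step 3: comparison of the potentials.} Put $T_0u=(\kappa_0u)\circ\Psi^{-1}$. The energy $\cE_s$ is invariant under isometries, normalized dilations and the Kelvin transform \cite{BZ}. So $\cE_s(T_0u,T_0v)=\cE_s(u,v)$ for $u,v\in H^s$ supported in the large ball. Let $\widetilde q=\sigma_0^{2s}\,q_2\circ\Psi$. For $\phi\in C_c^\infty(\frac32D)$ we have $\|T\phi-T_0\phi\|_{C^1}\le\delta\|\phi\|_{C^2}$, and \eqref{eq:forms} becomes
\[
 \Big|\int(\widetilde q-q_1)\phi^2\Big|\le C\|\phi\|_{L^1}^2+\delta\|\phi\|_{C^2}^2 .
\]
A bump of radius $\varrho$ at $x\in D$ gives $|\widetilde q-q_1|(x)\le C\varrho+\delta\varrho^{-n-4}$. Optimizing in $\varrho$, we get $\widetilde q\approx q_1$ in $D$.

\emph{Step 4: the M\"obius map is nearly the identity.} Let $f$ be one of $f_+,\xi^1f_+,\dots,\xi^nf_+$, and set
\[
 v=T_0^{-1}(f+P_2f)-c_*(f+P_1f).
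\]
By Proposition~\ref{prop:one} and $\kappa_1=c_*\kappa$, we have $v\approx0$ in $D$. The two terms of $v$ solve the fractional Schr\"odinger equation in $D$ with potentials $\widetilde q$ and $q_1$. So $\fl v\approx0$ in $D$ as well. Since $\Psi$ is close to the identity, $v=0$ in $2B_*\setminus B_*$ and $v=T_0^{-1}f-c_*f$ in $B_*$. Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:moments}
 \int_{B_*}(T_0^{-1}f-c_*f)\,p\,dx\approx0
\end{equation}
for each fixed polynomial $p$.

The left-hand side is a smooth function of $(A,c_*)$, with $A$ in the Lorentz group. It vanishes at $(I,1)$ and does not otherwise depend on the triples. Its derivative there in the direction $(\dot A,\dot c)$ is
\[
 \int_{B_*}\Big(X\cdot\nabla f+\big(\tfrac{n-2s}{2n}\operatorname{div}X-\dot c\big)f\Big)p\,dx,
\]
where $X$ is the polynomial vector field generated by $\dot A$. Suppose that this vanishes for all $p$ and all $n+1$ choices of $f$. Comparing $\xi^if_+$ with $f_+$ gives $X^if_+=0$. Hence $X=0$, and then $\dot A=0$ and $\dot c=0$.

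As the parameter space is finite-dimensional, finitely many of the moments \eqref{eq:moments} already define an immersion at $(I,1)$. For small $\varsigma$ and $\eps$ it follows that $A\approx I$ and $c_*\approx1$. Steps 2 and 3 now give the proposition.
\end{proof}

\begin{theorem}[H\"older stability]\label{thm:main}
Let $n\ge2$ and $0<s<1$. Let $\Omega\subset\R^n$ be bounded and open, $K\subset\Omega$ compact, and $W_1,W_2\subset\Omega_e$ nonempty and open. Let $M\ge1$ and $m\ge(n+2)^2$. There are a finite-dimensional space $F\subset C_c^\infty(W_1)$, functions $g_1,\dots,g_J\in C_c^\infty(W_2)$ and constants $R,C,\theta>0$, depending only on these data, such that all triples $(a_j,q_j,\psi_j)$, $j=1,2$, satisfying \textup{(A1)--(A3)} obey
\begin{multline*}
 \sup_{x\ne y}|x-y|\,|a_1-a_2|(x,y)+\|q_1-q_2\|_{L^\infty(K)}+\|\psi_1-\psi_2\|_{L^\infty(\Omega)}\\
 \le C\Big(\sup_{f\in F,\ \|f\|_{H^s}\le R}\ \max_{1\le i\le J}|\langle\Lambda_1f-\Lambda_2f,g_i\rangle|\Big)^\theta .
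\end{multline*}
\end{theorem}

\begin{proof}
The left-hand side is bounded on $\cA\times\cA$. It therefore suffices to bound it by $C\eps^\theta$ for every small positive upper bound $\eps$ of the measurement error.

\emph{Step 1: choice of $\omega$.} Let $K_1\subset\Omega$ be a compact neighborhood of $K$, and let $U$ be a finite union of open balls with $K_1\subset U\Subset\Omega$. Every component of $U$ meets $U\setminus K_1$. Take $\chi,\chi_0\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline U$ and $\chi_0=1$ near $\supp\chi$.

Fix $x\in K_1$. If $(b+X\cdot\nabla_x)|x-y|^{-n-2s}=0$ for all $y\in U\setminus K_1$, with $b\in\R$ and $X\in\R^n$, then $b|x-y|^2=(n+2s)X\cdot(x-y)$ on an open set. So $b=0$ and $X=0$. By compactness, there are finitely many $\phi_l\in C_c^\infty(U\setminus K_1)$ with $\|\phi_l\|_{H^m}=1$ such that the vectors $(S\phi_l(x),\nabla S\phi_l(x))$ span $\R^{1+n}$ for every $x\in K_1$.

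Let $\omega$ contain a fixed neighborhood of $\supp\chi_0$. For $\phi\in H^m$ supported in $\supp\chi_0$, put $\cN\phi=G_1(1_{\Omega\setminus\omega}S\phi)$. Lemma~\ref{lem:reg} gives
\[
 \|\chi_0\cN\phi\|_{H^m}\le C|\Omega\setminus\omega|^{1/2}\|\phi\|_{H^m},
\]
with $C$ independent of $\omega$. If $|\Omega\setminus\omega|$ is small, we can solve $\phi'+\chi_0\cN\phi'=\phi$ by a Neumann series. The source $\mu=1_\omega L_1\phi'$ then satisfies
\begin{equation}\label{eq:source}
 G_1\mu=\phi+(1-\chi_0)\cN\phi',\qquad\|\mu-L_1\phi\|_{C^N(\omega)}\le C|\Omega\setminus\omega|^{1/2}\|\phi\|_{H^m}.
\end{equation}
Let $\mu_l$ be the source associated with $\phi_l$. Near $K_1$ we have $L_1\phi_l=-S\phi_l$. We now fix $\omega\Subset\Omega$ so large that the vectors $(\mu_l,\nabla\mu_l)$ span $\R^{1+n}$ uniformly on $K_1$ and on $\cA$. Then we fix $\varsigma$ and the measurements as in the previous sections. By Proposition~\ref{prop:rigid}, $c_*\approx1$ and
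\begin{equation}\label{eq:shell}
 \Phi\approx\id,\quad\kappa\approx1,\quad q_1\approx q_2\qquad\text{in a fixed neighborhood of }\overline{U\setminus K_1}.
\end{equation}

\emph{Step 2: an identity with an analytic remainder.} Let $\phi\in C_c^\infty(U)$ with $\|\phi\|_{H^m}\le1$. Let $\mu$ be its source, and put $z_1=G_1\mu$ and $z_2=G_2T'\mu$. By \eqref{eq:source}, $z_1=\phi$ near $\supp\chi$. For small $\varsigma$, \eqref{eq:green} therefore gives $\chi z_2\approx T\phi$. Both functions are bounded in $H^{N-1}$, by Lemma~\ref{lem:reg}. Their difference is thus at most $\delta$ in $H^{N-2}$, and $L_2(\chi z_2)\approx L_2T\phi$ because $N-4>n/2$.

Put $V_j=S((1-\chi)z_j)$. These functions have uniformly bounded holomorphic extensions to a fixed complex neighborhood of $\overline U$. The equations for $z_1$ and $z_2$ give
\begin{equation}\label{eq:remainder}
 (T'\mu-\mu)+(L_1\phi-L_2T\phi)\approx V_1-V_2\quad\text{in }U .
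\end{equation}
Apply Lemma~\ref{lem:analytic} in each component of $U$. It shows that if the left-hand side of \eqref{eq:remainder} is $\approx0$ in $U\setminus K_1$, then it is $\approx0$ in all of $U$.

\emph{Step 3: removal of the change of variables.} Take $\phi=\phi_l$. It is supported in $U\setminus K_1$, so \eqref{eq:shell} gives $L_2T\phi_l\approx L_2\phi_l\approx L_1\phi_l$ in $U$. It also gives $T'\mu_l\approx\mu_l$ in $U\setminus K_1$. By Step 2, $T'\mu_l\approx\mu_l$ in $U$.

For $x\in K_1$ put $X=\Phi^{-1}(x)-x$ and $b=T'1(x)-1$. Both are $O(\varsigma)$, and
\[
 T'\mu_l(x)-\mu_l(x)=b\mu_l(x)+X\cdot\nabla\mu_l(x)+O(b^2+|X|^2).
\]
For small $\varsigma$, the spanning property yields $b\approx0$ and $X\approx0$. Together with \eqref{eq:shell} and interpolation, this shows that $\Phi\approx\id$, $\det D\Phi\approx1$ and $\kappa\approx1$ near $\overline U$. Since $\kappa_1=c_*\kappa$, Proposition~\ref{prop:one} gives $\psi_1\approx\psi_2$.

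\emph{Step 4: the operator.} For a general $\phi$ as in Step 2 we now have $T'\mu\approx\mu$ and $L_2T\phi\approx L_2\phi$ in $U$. The left-hand side of \eqref{eq:remainder} is therefore $\approx(L_1-L_2)\phi$. In $U\setminus K_1$ this equals $(q_1-q_2)\phi\approx0$. By Step 2,
\begin{equation}\label{eq:operator}
 \|(L_1-L_2)\phi\|_{L^\infty(U)}\le\delta\|\phi\|_{H^m},\qquad\phi\in C_c^\infty(U).
\end{equation}
If $\phi=1$ near $K$, then $Q_j\phi=0$, and \eqref{eq:operator} gives $q_1\approx q_2$ on $K$.

Finally, let $x,y\in K$, and let $\phi\ge0$ be a bump of integral one supported in $B_\varrho(y)\subset U$. If $|x-y|\ge2\varrho$, then
\[
 (L_1-L_2)\phi(x)=-c_{n,s}\int\frac{(a_1-a_2)(x,\xi)}{|x-\xi|^{n+2s}}\,\phi(\xi)\,d\xi .
\]
By \eqref{eq:operator} and the gradient bound in (A1),
\[
 |x-y|\,|a_1-a_2|(x,y)\le C\varrho+\delta\varrho^{-m-n}.
\]
This is trivially true for $|x-y|<2\varrho$ as well. Optimizing in $\varrho$ completes the proof.
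\end{proof}

\begin{corollary}[Polynomially many measurements]\label{cor:finite}
There is $C_0>0$ such that for every $0<\eta<1/2$ one can choose at most $\eta^{-C_0}$ pairs $(f,g_i)$, with $f\in F$ and $\|f\|\le R$, with the following property. If $|\langle\Lambda_1f-\Lambda_2f,g_i\rangle|\le\eta^{C_0}$ for these pairs, then the left-hand side of \eqref{eq:main} is at most $\eta$.
\end{corollary}

\begin{proof}
By \eqref{eq:DN} and Lemma~\ref{lem:reduite}, the function $f\mapsto\langle\Lambda f,g_i\rangle$ is Lipschitz on $F$, uniformly on $\cA$. Sample the ball of radius $R$ in $F$ on a net of mesh $c\eta^{1/\theta}$ and apply Theorem~\ref{thm:main}.
\end{proof}

The last result is a version of the instability theorems of \cite{Ma,RS-inst} for our class. It shows that Theorem~\ref{thm:main} cannot be obtained from the linear data, or from a fixed finite collection of obstacle states.

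\begin{proposition}[Instability of linear data and of finitely many states]\label{prop:instability}
Suppose that $K$ has an interior point and that $W_1,W_2\Subset\Omega_e$. Fix $\psi$ as in \textup{(A3)} and finitely many inputs $f_i\in C_c^\infty(W_1)$. For every large integer $k$ there are $(1,q_j,\psi)\in\cA$, $j=1,2$, with $\|q_1-q_2\|_{L^\infty(K)}\ge ck^{-2m}$, such that
\[
 |\ell_1(f,g)-\ell_2(f,g)|+\max_i|\langle\Lambda_1f_i-\Lambda_2f_i,g\rangle|\le Ce^{-k}
\]
for all $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$ of $L^1$ norm at most one.
\end{proposition}

\begin{proof}
The functions $Sf$ and $Sg$ are uniformly analytic near $\overline\Omega$. In $L^2(\Omega)$ they lie within $Ce^{-k}$ of the piecewise polynomials of degree at most $k$ on a fixed fine grid. Let $\Pi_k$ be the orthogonal projection onto this space, which has dimension at most $Ck^n$. The map
\[
 q\mapsto\big(\Pi_kG\Pi_k,\ (\Pi_k(u_{f_i}|_\Omega))_i\big)
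\]
is continuous in the uniform norm and takes values in a space of dimension at most $Ck^{2n}$.

Place more than $Ck^{2n}$ disjoint bumps $h_l$ of radius $ck^{-2}$ and height $c'k^{-2m}$ in $K$. For small $c'$, the potentials $q_t=M/2+\sum_lt_lh_l$ with $\max_l|t_l|=1$ satisfy (A2). By the Borsuk--Ulam theorem, $q_t$ and $q_{-t}$ have the same image for some $t$. The claim follows from \eqref{eq:DN}, since $G$ and the states $u_{f_i}$ are uniformly bounded in $L^2$.
\end{proof}

\begin{remark}[Scope of the estimate]
If the $a_j$ are uniformly Lipschitz on $\R^{2n}$, the factor $|x-y|$ in Theorem~\ref{thm:main} can be dropped at the price of halving $\theta$. The exponent cannot be one if $K$ has an interior point. Indeed, for equal kernels and obstacles the variational inequalities give $\eps\le C\|q_1-q_2\|_{L^{n/2s}(\Omega)}$, and a bump of radius $\varrho$ and height $c\varrho^m$ shows that $\theta\le m/(m+2s)$.

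The space $F$ and the constants are obtained by compactness, and we have not optimized $m$ or $\theta$. The estimate for the potential holds on every compact subset of $\Omega$, with constants depending on that subset. We do not obtain a H\"older estimate for $q$ up to $\partial\Omega$ unless the potentials agree in a fixed neighborhood of $\partial\Omega$.
\end{remark}

\end{document}
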